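# Sharp lower bounds for the low Steklov eigenvalues of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a universal factor, how small the $k$-th Steklov eigenvalue of a hyperbolic surface with $b>k$ geodesic boundary components can be. The answer is explicit in $k$, $b$, the genus, the number of cusps, the boundary length and the length (truncated at $1$) of a shortest separating multi-geodesic. The lower bound holds in every signature and is attained in every signature of positive genus. It improves bounds of Perrin, Hassannezhad–Métras–Perrin and Chakradhar–Colbois–Hassannezhad. In particular, the optimal power of the Euler characteristic is $-1$, which answers a question of Hassannezhad, Métras and Perrin. We also sharpen Perrin's bound for surfaces with cylindrical boundary.

## 1. Introduction

Let $\Sigma$ be a connected orientable hyperbolic surface of finite area. Suppose it has genus $g$, $p$ cusps, and $b\ge2$ boundary components $B_1,\dots,B_b$, which are closed geodesics of length at most $\beta$. Its area is $2\pi|\chi|$, where $|\chi|=2g-2+b+p$. With $E(u)=\int_\Sigma|\nabla u|^2$, the Steklov eigenvalues are
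$$\sigma_k=\inf_{\substack{V\subset H^1(\Sigma)\\ \dim V=k+1}}\ \sup_{0\ne u\in V}\frac{E(u)}{\int_{\partial\Sigma}u^2}.$$
Let $\ell_k$ be the least total length of a family of disjoint interior simple closed geodesics dividing $\Sigma$ into $k+1$ components, each containing a boundary component. If there is no such family, put $\ell_k=\infty$.

The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, are positive and universal.

### Previous results

Let $1\le k\le b-1$. The following are Steklov analogues of the Schoen–Wolpert–Yau inequality [SWY].

* Perrin [P, Theorem 3] proved $C_1(g,b)\,\ell_k^2\le\sigma_k\le C\ell_k/\beta$ for compact surfaces whose boundary lengths all equal $\beta\le2\operatorname{arsinh}1$, under restrictions on $k$.
* Hassannezhad, Métras and Perrin [HMP] proved
$$\sigma_k\ge\frac{c}{b|\chi|^3}\min\Big\{\frac1{(1+\beta)^2e^{\beta}},\frac{\ell_k}\beta\Big\},\tag{1}$$
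with $|\chi|^2$ in place of $|\chi|^3$ when $k=1$. They left open whether the optimal power of $|\chi|$ is $-1$. For the Laplacian the optimal power is $-2$ when $k=1,2$ [WX, HW].
* Chakradhar, Colbois and Hassannezhad [CCH] proved, for compact surfaces,
$$\sigma_k\ge\frac{C(b,g)}{k}\min\Big\{e^{-\beta/2},\frac{\ell_k}{e^{\beta}}\Big\}.\tag{2}$$

### New results

For $1\le k\le b-1$ and $0<\ell\le1$, put
$$d=b-k,\qquad D=g+p+d,\qquad \Phi(\ell)=e^{\beta/2}+d^2\beta e^{\beta/4}+\frac{\beta\,(k+dD)}{\ell}.$$

**Theorem 1.** For every $\Sigma$ as above and every $1\le k\le b-1$,
$$\sigma_k(\Sigma)\ge\frac{c}{\Phi(\min\{1,\ell_k\})}.$$

**Theorem 2.** Let $g\ge1$, $p\ge0$, $1\le k\le b-1$, $\beta>0$ and $0<\ell\le1$ be arbitrary. There is a surface of genus $g$, with $p$ cusps and $b$ boundary geodesics of length exactly $\beta$, such that $\ell_k\ge\ell$ and $\sigma_k\le C/\Phi(\ell)$.

So in positive genus the infimum of $\sigma_k$ over surfaces with $\ell_k\ge\ell$ is $\asymp1/\Phi(\ell)$, uniformly in all six parameters. We do not claim optimality in genus zero.

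We have $d\le3|\chi|$, $k+dD\le3d|\chi|$ and $\beta e^{\beta/4}\le4e^{\beta/2}$. Theorem 1 therefore has the following simpler consequence.

**Corollary.** For $1\le k\le b-1$,
$$\sigma_k\ge\frac{c}{(b-k)\,|\chi|}\min\Big\{e^{-\beta/2},\frac{\ell_k}{\beta}\Big\}.$$

This improves both (1) and (2). By Theorem 2, the power of $|\chi|$ and both entries of the minimum are optimal.

We also improve [P, Theorem 1]. Let $M$ be a compact connected Riemannian surface with $b\ge2$ boundary circles $B_i$ of length $a$, which have disjoint product neighbourhoods $B_i\times[0,1)$. Let $l(M)$ be the infimum of the lengths of families of interior curves dividing $M$ into two components, each containing a boundary circle. Put $l_*=\min\{1,l(M)\}$. Perrin proved $\sigma_1\ge l_*^2/(2(b-1)a|M|)$.

**Theorem 3.** For such $M$:

1. We have
$$\frac1{\sigma_1}\le\frac{ba|M|}{4l_*^2}+\frac a\pi+\frac{a^2}{\pi^2},$$
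and the constant $\frac14$ is optimal. In particular, $\sigma_1\ge 4l_*^2/\big((b+2/b)\,a|M|\big)$.
2. For $1\le k\le b-1$, we have $\sigma_k\ge c\,k^2l_*^2/(ba|M|)$.

### Method

We replace $\Sigma$ by an electrical network, combining discretisation in the style of Kanai [K] with the thick–thin approach of [DR, HMP]. We then cut the network greedily, as in [SV].

The main point is that, when $m$ more pieces are needed, the next cut costs only $O(m^{-2})$ times the total length we can afford. Summing over $m$ loses no factor of $k$. To prove this we use the spectral embedding of [LOT, LO] and a length–area argument. The spectral embedding was combined with extremal length in [GLN], for a different bound on Laplace eigenvalues.

## 2. Networks

A *network* is a finite multigraph $G$ with:

* conductances $c_e>0$;
* a partition of the edges into *rigid* and *cuttable* ones;
* a list of vertices $t_1,\dots,t_n$, called *terminals*, with repetitions allowed.

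A component is *marked* if it contains a terminal. For a scalar or vector function $f$ and an edge $e=xy$, write $|\nabla_ef|=|f(x)-f(y)|$. Put $\mathcal E(f)=\sum_ec_e|\nabla_ef|^2$. For an edge set $S$, put $c(S)=\sum_Sc_e$ and $R(S)=\sum_S1/c_e$.

A vector space $W$ of real functions on the vertices is *$\lambda$-low* if
$$\mathcal E(f)<\lambda\sum_if(t_i)^2\qquad\text{for all }0\ne f\in W.$$
In particular, elements of $W$ are determined by their terminal values.

Let $\partial U$ be the set of edges with exactly one endpoint in $U$. For weights $\rho_e\ge0$, the coarea formula and Cauchy–Schwarz give
$$\int_{\mathbb R}\sum_{e\in\partial\{f>\theta\}}\rho_e\,d\theta=\sum_e\rho_e|\nabla_ef|\le\Big(\mathcal E(f)\sum_e\frac{\rho_e^2}{c_e}\Big)^{1/2}.\tag{3}$$
The inequality also holds for vector-valued $f$.

**Lemma 4.** Let $y_1,\dots,y_n\in\mathbb R^m$ satisfy $\sum_j\langle y_j,\xi\rangle^2=|\xi|^2$ for all $\xi$. Put $s=\frac14\sqrt{m/n}$. There is a set $I$ of at least $m/4$ indices such that $|y_i|>2s$ for $i\in I$, and $|y_i-y_j|\ge2s$ for distinct $i,j\in I$.

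*Proof.* Call $y_j$ large if $|y_j|^2\ge8s^2=m/(2n)$. Since $\sum|y_j|^2=m$, the large vectors contribute at least $m/2$ to this sum. Let $I$ index a maximal $2s$-separated family of large vectors.

Fix $i\in I$ and put $\xi=y_i/|y_i|$. If $y_j$ is large and $|y_j-y_i|<2s$, then $|y_j|^2\le\langle y_j,\xi\rangle^2+4s^2$, so $|y_j|^2\le2\langle y_j,\xi\rangle^2$. These $y_j$ therefore contribute at most $2$ in total. By maximality, $2|I|\ge m/2$. ∎

**Lemma 5 (greedy cutting).** Let $G$ be a network, not necessarily connected, with $n$ terminals and $N$ cuttable edges. Let $R$ be the sum of $1/c_e$ over the rigid edges. Suppose there is a $\lambda$-low space $W$ of dimension $k+1\ge1$, and that $512\lambda nR\le1$. Then there is a set $S$ of cuttable edges with
$$c(S)\le1024\,\lambda nN$$
such that $G-S$ has at least $k+1$ marked components.

*Proof.* Start with $S=\emptyset$. Suppose $G-S$ has $j\le k$ marked components, and put $m=k+1-j$. Let $\kappa\in(0,\infty]$ be the least conductance of a set of cuttable edges whose removal from $G-S$ increases the number of marked components. We claim that
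$$\kappa\le512\,\lambda nN/m^2.\tag{4}$$
Given (4), add a minimising set to $S$ and repeat. The integer $m$ strictly decreases and $\sum m^{-2}<2$, so the lemma follows.

To prove (4), work in $G-S$. Put $\rho_e=1$ on rigid edges and $\rho_e=\min\{1,c_e/\kappa\}$ on cuttable edges. Then
$$\sum_e\rho_e^2/c_e\le R+N/\kappa.$$
If a vertex set $U$ contains some but not all terminals of a component, then $\sum_{\partial U}\rho_e\ge1$. Indeed, either $\partial U$ contains a rigid edge, or $c(\partial U)\ge\kappa$.

Consider the functions in $W$ whose terminal values sum to zero on each marked component. They form a space of dimension at least $m$. Choose $f_1,\dots,f_m$ in it, orthonormal for $\sum_if(t_i)^2$. Put $F=(f_1,\dots,f_m)$, so that $\mathcal E(F)\le\lambda m$. Apply Lemma 4 to $y_i=F(t_i)$, and for $i\in I$ define
$$\varphi_i=(s-|F-y_i|)_+.$$

The ball $B(y_i,s)$ is convex and does not contain $0$, while $F$ has mean zero over the terminals in the component of $t_i$. So for $0<\theta<s$, the set $\{\varphi_i>\theta\}$ contains $t_i$ but not all terminals of its component. By (3), $s\le\sum_e\rho_e|\nabla_e\varphi_i|$.

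The centres $y_i$, $i\in I$, are $2s$-separated, so the triangle inequality gives $\sum_{i\in I}|\nabla_e\varphi_i|\le|\nabla_eF|$. Hence
$$\frac{ms}4\le\sum_e\rho_e|\nabla_eF|\le\big(\lambda m\,(R+N/\kappa)\big)^{1/2}.$$
This says that
$$m^2\le256\lambda n(R+N/\kappa)\le\tfrac12+256\lambda nN/\kappa.$$
Thus $\kappa$ is finite and (4) holds. ∎

When $k$ is close to $b$, we first isolate most terminals by a cheaper procedure.

**Lemma 6 (isolating terminals).** Let $G$ be a connected network with $b\ge2$ terminals and $N$ cuttable edges. Suppose there is a $\lambda$-low space $W$ of dimension $k+1$. Suppose also that the set of rigid edges is the union of a set $A$ and the edge sets of connected subgraphs $\Gamma_j\ni t_j$, $1\le j\le b$, where
$$400\lambda R(A)\le1,\qquad400\lambda R(\Gamma_j)\le1.$$
Then there are a set $I\subset\{1,\dots,b\}$ and a set $S_0$ of cuttable edges with
$$b-|I|\le10(b-k-1),\qquad c(S_0)\le800\lambda N,$$
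such that $t_i$ and $t_j$ lie in different components of $G-S_0$ whenever $i\in I$ and $j\ne i$.

*Proof.* Replace each $f\in W$ by the energy minimiser with the same terminal values. This operation is linear, and the new space is $\lambda$-low of the same dimension. By the maximum principle, the value at any vertex is now a convex combination of the terminal values, with coefficients independent of $f$.

Let $P$ be the orthogonal projection of $\mathbb R^b$ onto the space of terminal values of $W$. Let $f_i\in W$ satisfy $f_i(t_j)=P_{ij}$. Since $\sum_jP_{ij}^2=P_{ii}\le1$, we have $\mathcal E(f_i)\le\lambda$. Likewise $\sum_if_i^2\le1$ at the terminals, and hence everywhere by convexity. So the sets $\{f_i>3/4\}$ are pairwise disjoint. If $N_i$ is the number of cuttable edges meeting $\{f_i>3/4\}$, then $\sum N_i\le2N$.

Let $I=\{i:P_{ii}\ge9/10\}$. The bound on $b-|I|$ follows from $\sum_i(1-P_{ii})=b-k-1$.

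Fix $i\in I$. For $j\ne i$ we have $|f_i(t_j)|\le(P_{ii}-P_{ii}^2)^{1/2}\le3/10$. By Cauchy–Schwarz, $f_i$ oscillates by at most $1/20$ on each of $\Gamma_1,\dots,\Gamma_b$. So for $3/4<\theta<17/20$, the set $\{f_i>\theta\}$ contains $\Gamma_i$ and misses every other $\Gamma_j$.

Also $\sum_{e\in A}|\nabla_ef_i|\le1/20$. Hence, for a set of such $\theta$ of measure at least $1/20$, the cut $\partial\{f_i>\theta\}$ consists only of cuttable edges. Let $\kappa_i>0$ be the least conductance of these cuts.

Apply (3) with $\rho_e=\min\{1,c_e/\kappa_i\}$ on the $N_i$ edges above and $\rho_e=0$ elsewhere. This gives $1/20\le(\lambda N_i/\kappa_i)^{1/2}$, that is, $\kappa_i\le400\lambda N_i$. Take $S_0$ to be the union of one minimising cut for each $i\in I$. ∎

## 3. From the surface to a network

Call a simple closed geodesic *short* if its length is at most $1$.

**Proposition 7.** There is a connected network $G$, with vertex set $Z\subset\Sigma$ and terminals $t_1,\dots,t_b$, with the following properties. Its cuttable edges correspond bijectively to the interior short geodesics $\gamma$ and have conductance $|\gamma|$. No vertex lies on such a geodesic. Moreover:

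**(a)** The degrees are universally bounded. There are connected subgraphs $\Gamma_i\ni t_i$, made of rigid edges, with $R(\Gamma_i)\lesssim e^{\beta/4}$. Every rigid edge has conductance $1$ or belongs to some $\Gamma_i$.

**(b)** Let $S$ be a set of interior short geodesics and $\Omega$ a component of $\Sigma\setminus S$. Then $Z\cap\Omega$ lies in one component of $G-S$, has $\lesssim\operatorname{area}(\Omega)$ points, and contains $t_i$ if $B_i\subset\Omega$.

**(c)** There is a linear map $u\mapsto f$ from $H^1(\Sigma)$ to $\mathbb R^Z$ such that
$$\mathcal E(f)\lesssim E(u),\qquad\int_{\partial\Sigma}u^2\lesssim e^{\beta/2}E(u)+\beta\sum_if(t_i)^2.$$

### 3.1. Geometric preliminaries

Let $X$ be the double of $\Sigma$, with reflection $\tau$. Distances and balls are taken in $X$. The folding map $X\to\Sigma$ is $1$-Lipschitz.

We use the collar theorem [B, Theorems 4.1.1, 4.1.6, 4.4.6] in the following form.

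* A simple closed geodesic $\gamma$ has an embedded collar $K(\gamma)=\{|t|<w(\gamma)\}$, where $\sinh w(\gamma)\sinh(|\gamma|/2)=1$. Its metric is $dt^2+\cosh^2t\,ds^2$, with $s\in\mathbb R/|\gamma|\mathbb Z$.
* Disjoint simple closed geodesics have disjoint collars, and distinct short geodesics are disjoint.
* The cusp neighbourhoods bounded by horocycles of length $3/2$ are disjoint from each other and from the collars.
* Let the *thin part* be the union of these open cusp neighbourhoods and the collars of short geodesics. Outside it, the injectivity radius is at least $1/2$.

For short $\gamma$ we have $w(\gamma)>1$ and $e^{w(\gamma)}\asymp1/|\gamma|$. We call a segment $\{s=\text{const}\}$ *longitudinal*.

Put $\iota=\min\{1,\operatorname{inj}_X\}$. For a deck transformation $h$, consider $\sinh(\frac12\operatorname{dist}(x,hx))$. If $h$ is hyperbolic with translation length $l$, this equals $\sinh(l/2)\cosh\operatorname{dist}(x,\text{axis})$. If $h$ is parabolic, it is the exponential of a Busemann function. In both cases its logarithm is $1$-Lipschitz, and replacing $h$ by $h^n$ multiplies it by at least $|n|$. The first fact gives
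$$\iota(y)\gtrsim e^{-\operatorname{dist}(x,y)}\,\iota(x).\tag{5}$$
Moreover, for any lift $\tilde x\in\mathbb H^2$ of $x$,
$$\text{the projection }B(\tilde x,1)\to X\text{ has multiplicity }\lesssim1/\iota(x).\tag{6}$$
Indeed, if $\iota(x)$ exceeds a small universal constant, (6) follows from (5) by packing. Otherwise $B(x,1)$ lies in one thin component. Each fibre in $B(\tilde x,1)$ then lies in an orbit of a cyclic group, and the second fact gives (6).

If a short geodesic $\gamma\subset X$ meets $\partial\Sigma$, then it meets $\tau\gamma$, so $\gamma=\tau\gamma$. Then either $\gamma$ is a boundary component, or $\tau$ acts on its collar as $(s,t)\mapsto(-s,t)$ in suitable coordinates. Thus the thin part meets $\Sigma$ in pieces of four kinds:

* cusps;
* half-collars of short boundary components;
* *tubes*, which are the collars of interior short geodesics;
* *strips* $\{0\le s\le|\gamma|/2,\ |t|<w(\gamma)\}$, whose two longitudinal *sides* lie in $\partial\Sigma$.

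Let $T$ be the compact complement of these pieces in $\Sigma$. The frontier in $\Sigma$ of each piece has one or two components, called its *ends*. They lie in $T$.

Choose one longitudinal segment across each tube and each half-collar. Let $\Lambda$ be the union of these segments and $\partial\Sigma$. We claim that
$$\text{a ball of radius 2 meets }\lesssim1\text{ short collars, and meets }\Lambda\text{ in length }\lesssim1.\tag{7}$$

A short collar meeting the ball either contains it or has a frontier point in it. In the second case, by (5), the collar contains an embedded disc of fixed radius within distance $1$ of that point. These discs are disjoint, so comparing areas bounds their number.

Each chosen segment meets the ball in length at most $8$, because $|t|=\operatorname{dist}(\cdot,\gamma)$ on it.

For $\partial\Sigma$, we may assume by symmetry that the centre $y$ lies in $\Sigma$. The universal cover $\tilde\Sigma\subset\mathbb H^2$ is convex. By folding, each point of $\partial\Sigma\cap B(y,2)$ lifts to the boundary of the convex set $\tilde\Sigma\cap B(\tilde y,2)$. That boundary has length at most $2\pi\sinh2$. This proves (7).

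### 3.2. The network, and proofs of (a) and (b)

Let $Z$ be a maximal $1$-separated subset of $T$. For $x\in T$, let $z(x)$ be a nearest point of $Z$. The discs $B(z,1/2)$, $z\in Z$, are embedded and disjoint. Hence the balls $B(z,4)$ have bounded overlap.

There are three kinds of edges.

* *Local edges* join distinct points of $Z$ at distance at most $3$. They are rigid, of conductance $1$.
* For each tube $K(\gamma)$, whose chosen segment has endpoints $x,y$, a cuttable edge of conductance $|\gamma|$ joins $z(x)$ to $z(y)$.
* For each strip side $J$ **of length at most $\beta/2$**, with endpoints $x,y$, a rigid edge joins $z(x)$ to $z(y)$. Its conductance is $|\gamma|\asymp e^{-|J|/2}$, where $\gamma$ is the core of the collar containing the strip.

The degrees are bounded, by packing and (7). If $x,y\in T$ are at distance at most $1$, then $z(x)$ and $z(y)$ are equal or joined by a local edge. So a path in $T$ of length $L$ from $x$ to $y$ gives a walk from $z(x)$ to $z(y)$ with at most $L+1$ local edges.

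If $B_i$ is short, let $x_i\in T$ be the endpoint of the chosen segment $J_i$ in its half-collar. Otherwise $B_i$ meets the thin part only in strip sides, and we choose any $x_i\in B_i\cap T$. Put $t_i=z(x_i)$. Each index $i$ accounts for a separate part of $\Lambda\cap B(t_i,2)$ of length at least $1$. By (7), each vertex equals $t_i$ for a bounded number of indices $i$.

*Proof of (a).* If $B_i$ is short, let $\Gamma_i=\{t_i\}$.

Otherwise, at most one side in $B_i$ is longer than $\beta/2$. Delete its interior, if it exists. What remains of $B_i$ is connected and consists of arcs in $T$ and sides of length at most $\beta/2$. Following it gives a connected rigid subgraph $\Gamma_i$. This subgraph contains $t_i$, all side edges coming from $B_i$, and $z(x)$ for each endpoint $x$ of every side in $B_i$, including the deleted one.

Sides are longer than $2$, so $\Gamma_i$ needs only $\lesssim1+\beta$ local edges. The function $e^{x/2}/x$ increases for $x\ge2$, so the retained sides satisfy
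$$\sum_Je^{|J|/2}\le\frac{e^{\beta/4}}{\beta/2}\sum_J|J|\le2e^{\beta/4}.$$
Hence $R(\Gamma_i)\lesssim e^{\beta/4}$.

*Proof of (b).* Join two points of $Z\cap\Omega$ by a path in $\Omega$ that makes finitely many excursions into thin pieces. We modify each excursion.

* If it returns to the same end, replace it by a path in that end.
* If it crosses a tube, the core of the tube is not in $S$. Replace it by paths in the ends and the chosen segment, which gives an edge of $G-S$.
* If it crosses a strip, replace it by paths in the ends and a side. The two vertices associated with this side are joined within some $\Gamma_i$.

We obtain a walk in $G-S$. Taking $S=\emptyset$ shows that $G$ is connected.

For $z\in Z\cap\Omega$, the folded image of $B(z,1/2)$ is connected, lies in $B(z,1/2)$, and has area $\gtrsim1$. It misses $S$, so it lies in $\Omega$. These images are disjoint, which bounds $|Z\cap\Omega|$.

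Finally, $T$ is at distance more than $1$ from $S$. So $B_i$, $x_i$ and $t_i$ lie in the same component of $\Sigma\setminus S$.

### 3.3. Proof of (c)

Extend $u$ evenly to $X$ and lift it to $\tilde u$ on $\mathbb H^2$. Let $v(x)$ be the mean of $\tilde u$ over $B(\tilde x,1/2)$, and put $f=v|_Z$. Define
$$Q(x)=\int_{B(x,1)}|\nabla u|^2.$$
By Fubini and (7), $\int_\Lambda Q\lesssim E(u)$.

Move the averaging disc by translations along a geodesic through $\tilde x$. The corresponding Killing field has norm at most $\cosh\frac12$ on the disc. So $v$ is locally Lipschitz, and by (6),
$$|\nabla v(x)|^2\lesssim\int_{B(\tilde x,1)}|\nabla\tilde u|^2\lesssim\frac{Q(x)}{\iota(x)}.\tag{8}$$
For a path $\alpha$ from $x$ to $y$, Cauchy–Schwarz gives
$$|v(x)-v(y)|^2\lesssim\int_\alpha\frac1\iota\cdot\int_\alpha Q.\tag{9}$$
In particular, by (5),
$$|v(z)-v(y)|^2\lesssim\int_{B(z,4)}|\nabla u|^2\qquad(z\in Z,\ \operatorname{dist}(z,y)\le3).\tag{10}$$

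*Energy.* By (10) and bounded overlap, the local edges contribute $\lesssim E(u)$ to $\mathcal E(f)$.

Any other edge comes from a longitudinal segment $J\subset\Lambda$ across a collar $K(\gamma)$, with endpoints $x,y\in T$. By (5), $\int_J1/\iota\lesssim e^{w(\gamma)}\lesssim1/|\gamma|$. So (9) gives
$$|\gamma|\,|v(x)-v(y)|^2\lesssim\int_JQ.$$
These terms sum to $\lesssim E(u)$. The errors made in replacing $x,y$ by $z(x),z(y)$ also sum to $\lesssim E(u)$, by (10) and the degree bound. Thus $\mathcal E(f)\lesssim E(u)$.

*Trace.* Let $x\in B_i$, and let $\alpha_x$ be the unit segment of the lifted boundary geodesic centred at $\tilde x$. Compare both $\tilde u$ and the lift $\tilde v$ with the mean of $\tilde u$ over $B(\tilde x,1)$. The trace and Poincaré inequalities on this fixed disc give
$$\int_{\alpha_x}|\tilde u-\tilde v|^2\lesssim\int_{B(\tilde x,1)}|\nabla\tilde u|^2.$$
Integrating over $x\in B_i$ and using (8),
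$$\int_{B_i}|u-v|^2\lesssim\int_{B_i}Q/\iota.\tag{11}$$

Suppose $B_i$ is not short. Parametrise it by arclength $s$ from $x_i$, with $|s|\le|B_i|/2\le\beta/2$. By (5), $1/\iota\lesssim e^{|s|}$. By (9), $|v(s)-v(x_i)|^2\lesssim e^{|s|}\int_{B_i}Q$. Together with (11), this gives
$$\int_{B_i}|u-v(x_i)|^2\lesssim e^{\beta/2}\int_{B_i}Q.$$

Suppose $B_i$ is short. On $B_i$ we have $\iota\asymp|B_i|$ and $Q\le\int_{K(B_i)}|\nabla u|^2$. Also $\int_{B_i\cup J_i}1/\iota\lesssim1/|B_i|$. So (9) and (11) give
$$\int_{B_i}|u-v(x_i)|^2\lesssim\int_{K(B_i)}|\nabla u|^2+\int_{B_i\cup J_i}Q.$$

Summing over $i$, we obtain $\sum_i\int_{B_i}|u-v(x_i)|^2\lesssim e^{\beta/2}E(u)$. Finally, (10) and the bounded multiplicity of the terminals give
$$\sum_i|B_i|\,|v(x_i)-f(t_i)|^2\lesssim\beta E(u)\lesssim e^{\beta/2}E(u).$$
This proves (c), and with it Proposition 7. ∎

## 4. Proof of Theorem 1

Put $\ell=\min\{1,\ell_k\}$. Suppose that some $\sigma>\sigma_k$ satisfies $\sigma\Phi(\ell)\le\varepsilon$. We derive a contradiction when $\varepsilon$ is a sufficiently small universal constant.

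**Step 1: a low space.** Choose $V\subset H^1(\Sigma)$ of dimension $k+1$ with $E(u)<\sigma\int_{\partial\Sigma}u^2$ for $0\ne u\in V$. Since $\sigma e^{\beta/2}\le\varepsilon$, the energy term in the trace bound of Proposition 7(c) can be absorbed:
$$\int_{\partial\Sigma}u^2\lesssim\beta\sum_if(t_i)^2\qquad(u\in V).$$
So the image $W$ of $V$ has dimension $k+1$ and is $\lambda$-low with $\lambda=C\beta\sigma$. By the definition of $\Phi$,
$$\lambda d^2e^{\beta/4}\lesssim\varepsilon,\qquad\lambda(k+dD)\lesssim\varepsilon\ell\le\varepsilon.\tag{12}$$

**Step 2: isolating most boundary components.** By (a) and (b), $G$ has $\lesssim|\chi|\le k+2D$ edges. By (a) and (12), Lemma 6 applies with $A$ the set of rigid edges of conductance $1$. We obtain $I$ and $S_0$ with
$$n:=b-|I|\le10d,\qquad c(S_0)\lesssim\lambda|\chi|\lesssim\varepsilon\ell.$$
If $|I|\ge k+1$, put $S=S_0$ and go to Step 4.

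**Step 3: cutting the rest.** Let $G'$ be the union of the components of $G-S_0$ that contain a terminal $t_j$ with $j\notin I$.

By (b), the circles $B_i$, $i\in I$, lie in distinct components of $\Sigma\setminus S_0$, and none of these components contains a vertex of $G'$. Each has area at least $2\pi$. The other components therefore have total area at most
$$2\pi(|\chi|-|I|)=2\pi(2g-2+p+n)\lesssim D.$$
So $G'$ has $\lesssim D$ vertices and edges.

The graphs $\Gamma_i$, $i\in I$, are disjoint from $G'$. Hence the sum $R'$ of $1/c_e$ over the rigid edges of $G'$ satisfies $R'\lesssim D+de^{\beta/4}$. By (12), $\lambda nR'\lesssim\varepsilon$.

Take the functions in $W$ that vanish at all $t_i$, $i\in I$, and restrict them to $G'$. They form a $\lambda$-low space of dimension at least $k+1-|I|$. Lemma 5 gives a set $S_1$ of cuttable edges with
$$c(S_1)\lesssim\lambda dD\lesssim\varepsilon\ell,$$
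such that $G'-S_1$ has at least $k+1-|I|$ marked components. Put $S=S_0\cup S_1$.

**Step 4: conclusion.** The graph $G-S$ has at least $k+1$ marked components. By (b), the disjoint geodesics in $S$ pairwise separate some $k+1$ boundary components of $\Sigma$.

Take a minimal subfamily that still does so. Every component of its complement contains one of these $k+1$ boundary components. Otherwise we could discard a geodesic between that component and a neighbour. So the subfamily is admissible in the definition of $\ell_k$, and
$$\ell\le\ell_k\le c(S)\lesssim\varepsilon\ell.$$
This is impossible for small $\varepsilon$. ∎

## 5. Proof of Theorem 2

The quantity $\Phi(\ell)$ is the sum of the four terms
$$e^{\beta/2},\qquad\beta k/\ell,\qquad\beta dD/\ell,\qquad d^2\beta e^{\beta/4}.$$
It suffices to construct, for each term, a surface with $\ell_k\ge\ell$ on which $1/\sigma_k$ is at least a constant times that term. To bound $\sigma_k$ from above, we exhibit $k+1$ functions whose supports have disjoint interiors.

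Glue the following blocks in a ring, each along two of its boundary curves:

* $b$ pairs of pants whose third boundary has length $\beta$, called *P-blocks*;
* $p$ pairs of pants whose third end is a cusp;
* $g-1$ two-holed tori, each made of two pairs of pants.

The result has the required signature. The lengths of the gluing curves, including those inside the tori, can be chosen freely, and will all be at most $1$. Any other interior simple closed geodesic crosses one of their collars and so is longer than $2$. Hence the condition $\ell_k\ge\ell$ only needs checking on families of gluing curves.

Collars of gluing curves miss $\partial\Sigma$. Across the collar, half-collar or strip of a short geodesic $\gamma$, a function of $t$ can pass from $0$ to $1$ with energy $\lesssim|\gamma|$. Below, $\beta_0$ is a large universal constant.

**The term $\beta k/\ell$.** Give all gluing curves length $\ell/k$. At least $k$ curves are needed to produce $k+1$ components, so $\ell_k\ge\ell$. Each P-block supports a function equal to $1$ on its boundary circle, with energy $\lesssim\ell/k$. Since $b\ge k+1$, we get $\sigma_k\lesssim\ell/(\beta k)$.

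**The term $e^{\beta/2}$.** Replace $\lfloor b/2\rfloor$ pairs of P-blocks by the following block: a pair of pants with lengths $(1,1,1)$, with a pair of pants with lengths $(\beta,\beta,1)$ attached to its third boundary. Give all gluing curves length $1$, so that $\ell_k\ge1$.

If $\beta\le\beta_0$, the $b$ boundary half-collars give $\sigma_k\lesssim1$, which suffices.

Let $\beta>\beta_0$. In each $(\beta,\beta,1)$ pair of pants, let $\delta$ be the length of the seam between the two long boundaries. The right-angled hexagon formula gives
$$\sinh(\delta/2)\sinh(\beta/2)=\cosh(1/4).$$
The seam therefore doubles to a short geodesic of length $\lesssim e^{-\beta/2}$. Its strip supports three disjoint bump functions of $t\in(-1,1)$, each with energy $\lesssim e^{-\beta/2}$ and boundary norm $\gtrsim1$. Since $3\lfloor b/2\rfloor\ge b\ge k+1$, we get $\sigma_k\lesssim e^{-\beta/2}$.

**Setup for the last two terms.** In the original ring, place $k-1$ P-blocks consecutively. Give the $k$ ring curves bounding them a tiny length $\eta$; for $k=1$ this is a single ring curve. The remaining blocks form a chain containing $d+1$ P-blocks. Put $q=\lceil d/4\rceil$ of these at each end of the chain. This is possible because $2q\le(d+3)/2\le d+1$.

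Give all other gluing curves a common length $x\in[\ell,1]$. The $k$ tiny curves produce only $k$ components, so $\ell_k\ge\ell$.

Suppose that $\varphi$ is a function on the chain with values in $[0,1]$. Suppose it is constant on each of the two extreme half-collars, equals $0$ on the first $q$ boundary circles, and equals $1$ on the last $q$. Cut off $(2\varphi-1)_+$ and $(1-2\varphi)_+$ in the extreme half-collars. Each of the other $k-1$ P-blocks supports a function with Rayleigh quotient $\lesssim\eta/\beta$. These $k+1$ functions give
$$\sigma_k\lesssim\frac{E(\varphi)}{d\beta}+\frac\eta\beta.\tag{13}$$
Our bounds on $E(\varphi)$ will not depend on $\eta$, so the last term can be made negligible.

**The term $\beta dD/\ell$.** Take $x=\ell$. There are $g+p+d+1-2q\ge D/2$ ring curves between the first $q$ and the last $q$ blocks. Let $\varphi$ increase in equal steps across their collars and be locally constant elsewhere. Then $E(\varphi)\lesssim\ell/D$, and (13) gives $\sigma_k\lesssim\ell/(\beta dD)$.

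**The term $d^2\beta e^{\beta/4}$.** If $d=1$ or $\beta\le\beta_0$, this term is $\lesssim e^{\beta/2}+\beta dD/\ell$, and we are done.

Otherwise take $x=1$. There are $d+1-2q\ge d/4$ middle P-blocks, each with lengths $(\beta,1,1)$. Each contains an orthogeodesic arc from the long boundary to itself that separates the other two boundaries. By the right-angled pentagon formula, its length $\delta$ satisfies
$$\sinh(\delta/2)\sinh(\beta/4)=\cosh(1/2).$$
So $\delta\lesssim e^{-\beta/4}$. Each of these arcs separates the chain. Let $\varphi$ increase in equal steps across their strips. Then $E(\varphi)\lesssim e^{-\beta/4}/d$, and (13) gives $\sigma_k\lesssim1/(d^2\beta e^{\beta/4})$. ∎

## 6. Proof of Theorem 3

Call the curves $B_i\times\{t\}$, $0<t<1$, *circles*. We have $l_*\le\min\{1,a\}$ and $|M|\ge ba$. Therefore
$$\max\{1,a^2\}\le\frac{a^2}{l_*^2}\le\frac{a|M|}{b\,l_*^2}.\tag{14}$$

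**Lemma 8.** Let $\theta$ be a regular value of a smooth function $h$ on $M$. If $h>\theta$ on one circle and $h<\theta$ on another, then $\{h=\theta\}$ has length at least $l_*$.

*Proof.* If the two circles lie in the same cylinder, the level set meets every longitudinal segment between them. Its length is then at least $a$.

Otherwise, we may assume that the length is less than $1$. Then each remaining cylinder also contains a circle missing the level set. Truncate $M$ along these $b$ circles. The part of the level set in the truncated surface consists of closed curves, and they separate two boundary components of $M$. A minimal subfamily separating these two divides $M$ into exactly two components. So the length is at least $l(M)$. ∎

*Proof of part 1.* Let $u$ be a first eigenfunction. Put
$$\theta_+=\sup_\alpha\min_\alpha u,\qquad\theta_-=\min\Big\{\theta_+,\ \inf_\alpha\max_\alpha u\Big\},$$
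where $\alpha$ ranges over all circles. Let $u_0$ be the truncation of $u$ to $[\theta_-,\theta_+]$, and let $u_1=u-u_0$. Then $E(u)=E(u_0)+E(u_1)$.

By Lemma 8 and the coarea formula,
$$l_*(\theta_+-\theta_-)\le\int_M|\nabla u_0|\le(|M|\,E(u_0))^{1/2}.$$

On each circle, $\min u\le\theta_+$ and $\max u\ge\theta_-$. So $u_1$ vanishes somewhere on it, and Wirtinger's inequality gives $\int_\alpha u_1^2\le(a/\pi)^2\int_\alpha(\partial_su_1)^2$. Integrating over the cylinders,
$$\int_{\partial M}u_1^2\le\iint\big(u_1^2+2|u_1\partial_tu_1|\big)\le\Big(\frac{a^2}{\pi^2}+\frac a\pi\Big)E(u_1).$$

Since $u$ has mean zero on $\partial M$,
$$\|u\|_{L^2(\partial M)}\le\Big\|u-\frac{\theta_++\theta_-}2\Big\|_{L^2(\partial M)}\le\Big(\frac{ba|M|}{4l_*^2}E(u_0)\Big)^{1/2}+\Big(\Big(\frac a\pi+\frac{a^2}{\pi^2}\Big)E(u_1)\Big)^{1/2}.$$
Cauchy–Schwarz gives the first inequality of part 1. The second follows from (14), because $a/\pi+a^2/\pi^2\le\frac12\max\{1,a^2\}$.

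A flat cylinder of circumference $a\le1$ and large height $H$ has $1/\sigma_1=H/2=ba|M|/(4l_*^2)$. Letting $H\to\infty$ shows that the constant $\frac14$ is optimal.

*Proof of part 2.* Put $\delta=\min\{1,a\}/8$. Let $\Delta_i$ be a disc of radius $\delta$ centred at height $\frac12$ in the $i$-th cylinder, and let $2\Delta_i$ be the concentric disc of radius $2\delta$. Let $m_i(u)$ be the mean of $u$ on $2\Delta_i$.

Choose smooth cutoffs $\psi_i$, equal to $1$ on $\Delta_i$ and supported in $2\Delta_i$, with $|\nabla\psi_i|\lesssim1/\delta$. Put
$$\hat u=u-\sum_i\psi_i\,(u-m_i(u)).$$
Then $\hat u=m_i(u)$ on $\Delta_i$, and $E(\hat u)\lesssim E(u)$ by the Poincaré inequality.

Tile the $i$-th cylinder by a grid of $\lesssim\max\{a,1/a\}$ rectangles with sides $\asymp\delta$. Let $E_i$ be the energy of $u$ in this cylinder. Applying the Poincaré inequality along chains of rectangles shows that the mean of $u$ on any rectangle differs from $m_i(u)$ by $\lesssim(\max\{a,1/a\}E_i)^{1/2}$. The trace inequality on the boundary rectangles then gives
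$$\int_{\partial M}u^2\lesssim\max\{1,a^2\}E(u)+a\sum_im_i(u)^2.$$

If $\sigma_k\max\{1,a^2\}$ exceeds a small universal constant, part 2 follows from (14) and $k\le b$. Otherwise,
$$\int_{\partial M}u^2\lesssim a\sum_i m_i(u)^2$$
on the span of the first $k+1$ eigenfunctions. In this span choose $u_1,\dots,u_k$, orthonormal for $\sum_im_i(u)^2$, with $\sum_im_i(u_j)=0$ for each $j$. The map $F=(\hat u_1,\dots,\hat u_k)$ satisfies $E(F)\lesssim ka\sigma_k$ and takes a constant value $y_i$ on $\Delta_i$.

Apply Lemma 4 with $m=k$ and $n=b$. Let $i\in I$ and $0<\theta<s$. Since $\sum_jy_j=0$, some $y_j$ lies outside $B(y_i,s)$. So the level set $\{|F-y_i|=\theta\}$ separates $\Delta_i$ from $\Delta_j$.

If this level set is shorter than $2\delta$, it misses a circle through $\Delta_i$ and a circle through $\Delta_j$. By Lemma 8, for almost every $\theta$ its length is therefore at least $\min\{2\delta,l_*\}\ge l_*/4$.

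The sets $\{|F-y_i|<s\}$, $i\in I$, are disjoint. The coarea formula gives
$$\frac k4\cdot\frac14\sqrt{\frac kb}\cdot\frac{l_*}4\le\int_M|\nabla F|\lesssim(|M|\,ka\sigma_k)^{1/2}.$$
Hence $\sigma_k\gtrsim k^2l_*^2/(ba|M|)$. ∎
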